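\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\anc}{\rightsquigarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\title[Idempotent words in arbitrary dimension]{Idempotent words in simple Jordan algebras of arbitrary dimension}
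\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An idempotent word is a left-nested Jordan product of idempotents. Gogi\'c and Toma\v{s}evi\'c determined these words in the finite-dimensional simple Jordan algebras over an algebraically closed field. We treat general fields of characteristic different from $2$, and arbitrary dimension. Every word other than $1$ has a vanishing Peirce corner. We prove the converse for the Jordan algebra of every simple unital associative algebra. Over fields other than $\mathbb F_3$, we also prove it for every simple unital Jordan algebra that has a nonzero nilpotent element and is finite-dimensional, von Neumann regular or, more generally, semipotent. It follows that a simple unital $C^*$-algebra has property (SP) if and only if all its nonscalar elements are words. We also determine the words in every $\sigma$-finite von Neumann factor. Without nilpotents a further obstruction appears: a word in orthogonal projections has its spectrum in $(-\frac13,1]$. Up to adding a zero summand, this is the only restriction on such words.
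\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Erdos~\cite{Erdos}, the products of idempotent matrices over a field are the singular matrices and the identity. Thus the evident necessary condition, imposed by a single factor different from the identity, is also sufficient. Ballantine~\cite{Ballantine} counted the factors, and Laffey~\cite{Laffey} extended the theorem to division rings. Beyond finite dimension, products of idempotents were described by Dawlings~\cite{Dawlings} for operators on a separable Hilbert space, and by Hannah and O'Meara~\cite{HO} for large classes of regular rings.

Gogi\'c and Toma\v{s}evi\'c~\cite{GT} recently posed the corresponding problem for a unital Jordan algebra $\J$ over a field $\FF$ of characteristic different from $2$. Following them, we denote by $\PP(\J)$ the set of all elements
\begin{equation}\label{eq:word}
(\cdots((e_1\circ e_2)\circ e_3)\circ\cdots)\circ e_m,
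\qquad e_i^2=e_i\in\J,\quad m\ge1.
\end{equation}
We call these elements \emph{idempotent words}, or just \emph{words}. When $\FF$ is algebraically closed and $\J$ is finite-dimensional and simple, they proved that the words are $0$, $1$ and the nonscalar elements, except that the nonzero nilpotent symmetric $2\times2$ matrices are missing. Their results on $M_n(\FF)^+$, on the split symplectic algebras and on the split Albert algebra hold over all fields of characteristic different from $2$. For spin factors and symmetric matrices they need every element of $\FF$ to be a square, and they show that the classification is false over general fields \cite[Remarks~6.7 and~6.8]{GT}. This raises the question of what the correct general statement is.

Our answer has the same form as the theorem of Erdos. Put
\[
U_xy:=2x\circ(x\circ y)-x^2\circ y.
\]
In the Jordan algebra $R^+$ of an associative algebra $R$, with product $\frac12(xy+yx)$, this is $xyx$. A \emph{zero corner} of $x\in\J$ is a nonzero idempotent $f$ with $U_fx=0$, and we set
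\[
\ZZ(\J):=\{x\in\J: x\text{ has a zero corner}\}.
\]
If $e$ is the last factor different from $1$ in \eqref{eq:word}, then $1-e$ is a zero corner of the word. Hence $\PP(\J)\subseteq\ZZ(\J)\cup\{1\}$.

We call $\J$ \emph{semipotent} if for every $x\ne0$ there is $y\ne0$ with $U_yx=y$. Von Neumann regular Jordan algebras are semipotent: if $x=U_xz$, take $y=U_zx$. In particular, all finite-dimensional simple Jordan algebras are semipotent; see \cite[\S10]{Loos}.

\begin{theorem}\label{thm:main}
Let $\FF\ne\FF_3$ be a field with $\operatorname{char}\FF\ne2$, and let $\J$ be a simple unital semipotent Jordan algebra over $\FF$, of any dimension. If $\J$ contains a nonzero nilpotent element, then
\begin{equation}\label{eq:main}
\PP(\J)=\ZZ(\J)\cup\{1\}.
\end{equation}
\end{theorem}

For example, let $h$ be a nondegenerate isotropic Hermitian form on a finite-dimensional space over a division $\FF$-algebra. Then a self-adjoint operator $x\ne1$ is a word if and only if
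\[
h(w,xw)=0\ne h(w,w)\qquad\text{for some vector }w.
\]
The theorem also accounts for the exception in \cite{GT}, since a nonzero nilpotent symmetric $2\times2$ matrix has no zero corner.

For algebras of the form $R^+$, simplicity alone is enough. We call $R$ semipotent if $R^+$ is. This means that every nonzero right ideal of $R$ contains a nonzero idempotent.

\begin{theorem}\label{thm:rings}
Let $R$ be a simple unital associative algebra over any field of characteristic different from $2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An element $x\ne1$ is a word in $R^+$ if and only if $fxf=0$ for some nonzero idempotent $f\in R$.
\item Suppose that $R$ is not a division ring. Then $\PP(R^+)$ consists of $0$, $1$ and all noncentral elements if and only if $R$ is semipotent.
\end{enumerate}
\end{theorem}

Part (b) covers matrices over arbitrary division rings, simple regular rings and purely infinite simple rings. It also characterizes \emph{property} (SP) of a $C^*$-algebra, the requirement that every nonzero hereditary $C^*$-subalgebra contain a nonzero projection.

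\begin{corollary}\label{cor:SP}
A simple unital $C^*$-algebra $A$ has property \textup{(SP)} if and only if
\[
\PP(A^+)=(A\setminus\CC1)\cup\{0,1\}.
\]
In particular, this equality holds for all finite factors and all $\sigma$-finite factors of type $\mathrm{III}$.
\end{corollary}

The other $\sigma$-finite factors are not simple, and there the answer changes. For the algebra $B(\HH)$ of bounded operators on a separable Hilbert space, the next result is a Jordan counterpart of the theorem of Dawlings. In that case $\mathcal F$ and $\mathcal K$ are the ideals of finite rank and of compact operators.

\begin{theorem}\label{thm:factors}
Let $\M$ be a $\sigma$-finite factor of type $\mathrm I_\infty$ or $\mathrm{II}_\infty$. Let $\mathcal F$ be the ideal of elements with finite range projection, and let $\mathcal K$ be its norm closure. Then
\[
\PP(\M^+)=\bigl(\M\setminus(\CC1+\mathcal K)\bigr)\cup\mathcal K\cup(1+\mathcal F).
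\]
\end{theorem}

The nilpotent element in Theorem~\ref{thm:main} cannot be dispensed with. In the Jordan algebra $B(\HH)_{\mathrm{sa}}$ of self-adjoint operators, whose idempotents are the orthogonal projections, there is a spectral obstruction. We determine it exactly.

\begin{theorem}\label{thm:projections}
Let $x$ be a bounded self-adjoint operator on a real or complex Hilbert space $\HH$. Then $x\oplus0\oplus\cdots\oplus0$ is a word in $B(\HH^k)_{\mathrm{sa}}$ for some $k\ge1$ if and only if the spectrum of $x$ lies in $(-\frac13,1]$. In particular, if $\HH$ is separable and $\ker x$ is infinite-dimensional, then $x$ itself is a word if and only if its spectrum lies in this interval.
\end{theorem}

Several ideas come from earlier work. The zero corner obstruction is implicit in \cite[Lemma~2.2 and Remark~6.8]{GT}. The idea of removing a last factor and then prescribing an eigenvector is used in \cite[Propositions~4.3 and~5.2]{GT}, and we quote that paper for the split symplectic and split Albert algebras. Theorem~\ref{thm:factors} resembles the description of commutators by Brown and Pearcy~\cite{BP}, and our construction of a large zero corner is in the spirit of Anderson and Stampfli~\cite{AS}. The one-step estimate behind Theorem~\ref{thm:projections} is a case of Strang's bounds for Jordan products~\cite{Strang}.

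The main new tool is Lemma~\ref{lem:loops}. It gives sequences of moves that change only one off-diagonal block of an element, and can change that block arbitrarily. It takes the place of canonical forms. Over general fields we also replace the quadratic equations solved in \cite{GT} by longer chains of rational steps.

Section~\ref{sec:prelim} collects the structure theory and the elementary moves. Spin factors are treated in Section~\ref{sec:spin}, associative algebras in Section~\ref{sec:rings}, and Hermitian matrices over division algebras in Section~\ref{sec:hermitian}. Section~\ref{sec:remaining} deals with non-Artinian algebras with involution and with Albert algebras, and finishes the proof of Theorem~\ref{thm:main}. The results on operators are proved in Section~\ref{sec:operators}.

\section{Preliminaries}\label{sec:prelim}

All algebras are over a field $\FF$ with $\operatorname{char}\FF\ne2$, and all involutions are $\FF$-linear. In Sections~\ref{sec:spin}, \ref{sec:hermitian} and~\ref{sec:remaining} we assume $\FF\ne\FF_3$. Then $\FF$ has at least five elements and at least two nonzero squares. A product of additive subgroups of a ring means the additive span of the products of their elements.

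\subsection{Structure theory}\label{subsec:structure}

For an algebra $A$ with involution $*$, let $H(A,*)\subseteq A^+$ be the Jordan algebra of symmetric elements. We use Zelmanov's classification \cite{Zelmanov}; see also \cite{MZ}.

\begin{theorem}[Zelmanov]\label{thm:zelmanov}
A simple unital Jordan algebra over $\FF$ is isomorphic to one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the spin factor $\KK1\oplus V$ of a nondegenerate quadratic space $(V,q)$ over an extension field $\KK$, where $\dim V\ge2$ and $v^2=q(v)1$ for $v\in V$;
\item $A^+$, where $A$ is a simple unital associative algebra;
\item $H(A,*)$, where $A$ is a simple unital associative algebra with involution;
\item an Albert algebra over an extension field $\KK$.
\end{enumerate}
\end{theorem}

Let $D$ be a division algebra with involution $d\mapsto\bar d$. Let $V$ be a finite-dimensional right $D$-space with a nondegenerate Hermitian form $h$, linear in the second variable. We write $H(V)$ for the Jordan algebra of self-adjoint elements of $\End_D(V)$. If $A$ is simple Artinian, then $H(A,*)$ is either some $H(V)$ or the algebra $H_{2n}(\KK,\mathrm{sp})$ of operators that are self-adjoint for a nondegenerate alternating form over a field $\KK$; see \cite[Chapter~1]{Herstein}. The second case is known.

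\begin{theorem}[{\cite[Theorem~6.2 and Proposition~6.4]{GT}}]\label{thm:split}
Let $\KK$ be a field with $\operatorname{char}\KK\ne2$. In $H_{2n}(\KK,\mathrm{sp})$ and in the split Albert algebra over $\KK$, every element outside $\KK1$ is a word.
\end{theorem}

For $v,w\in V$, let $vw^*$ be the operator $\xi\mapsto v\,h(w,\xi)$. If $w$ is anisotropic, that is, $h(w,w)\ne0$, let $P_w$ be the orthogonal projection onto $wD$. For $d=\bar d\ne0$, replacing $h$ by $d^{-1}h$ and the involution by $a\mapsto d^{-1}\bar ad$ does not change $H(V)$. We can therefore \emph{rescale} so that $h(w,w)=1$ for one given anisotropic vector $w$.

Suppose that $V$ is isotropic. Then it contains a \emph{hyperbolic pair}, that is, isotropic vectors $u,v$ with $h(u,v)=1$. The vector $u+w-\frac12v\,h(w,w)$ is isotropic whenever $w\perp u,v$, so the isotropic vectors span $V$. Consequently, given an anisotropic $w$, there is an isotropic $u'$ with $h(w,u')=h(w,w)$. The vector $w':=u'-w$ satisfies
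\begin{equation}\label{eq:opposite}
w'\perp w,\qquad h(w',w')=-h(w,w).
\end{equation}
In particular, $w$ lies in a hyperbolic plane.

We shall need two standard properties of semipotent algebras.

\begin{lemma}\label{lem:semipotent}
Let $A$ be a simple unital semipotent associative algebra, and let $p\in A$ be a nonzero idempotent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a\in A$ and $ap\ne0$, there is a nonzero idempotent $q\in pAp$ with $q\in Aaq$.
\item If $A$ is not Artinian, then $p$ is a sum of two nonzero orthogonal idempotents.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $r\ne0$ with $r(ap)r=r$ and put $q:=prap$. Then $q=q^2=praq$, and $q\ne0$ because $raqr=r$. If the only idempotents of $pAp$ are $0$ and $p$, then (a) shows that $pAp$ is a division ring. In that case $Ap$ is a minimal left ideal and $A=ApA$ is Artinian. This proves (b).
\end{proof}

\subsection{Predecessors and ancestors}

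For an idempotent $f\in\J$, we write $\J_i(f):=\{x:f\circ x=ix\}$ for the Peirce spaces, $i\in\{0,\frac12,1\}$. The operator $U_f$ is the Peirce projection onto $\J_1(f)$. If $f$ is a zero corner of $x$, then so is every nonzero idempotent in $\J_1(f)$.

We call $y$ a \emph{predecessor} of $x$ if $x=y\circ e$ for some idempotent $e$. An \emph{ancestor} of $x$ is obtained by passing to a predecessor finitely many times. An element is a word if and only if $1$ is one of its ancestors. To prove that $x$ is a word, we may thus replace $x$ by an ancestor, or by its image under an automorphism.

The equation $y\circ(1-f)=x$ is solvable exactly when $U_fx=0$. If $x=x_0+x_{1/2}$ with $x_i\in\J_i(f)$, its solutions are
\begin{equation}\label{eq:pred}
y=x_0+2x_{1/2}+y_1,\qquad y_1\in\J_1(f)\text{ arbitrary}.
\end{equation}

\begin{lemma}\label{lem:lift}
Let $g\in\J$ be a nonzero idempotent.
\begin{enumerate}[label=\textup{(\alph*)}]
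\item If $y$ is an ancestor of $U_gx$ in the algebra $\J_1(g)$, then $x$ has an ancestor $x'$ in $\J$ with $U_gx'=y$ and $U_{1-g}x'=U_{1-g}x$.
\item If $y$ is a word in $\J_1(g)$, then $y$ and $y+(1-g)$ are words in $\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) it suffices to treat one step $U_gx=y\circ(g-f)$, where $f\in\J_1(g)$ is an idempotent. Then $U_fx=U_fU_gx=0$. Let $x'$ be the predecessor \eqref{eq:pred} with $y_1:=U_fy$. The Peirce decomposition relative to $f$, $g-f$ and $1-g$ gives both equalities. For (b), use the same factors, or add $1-g$ to each of them.
\end{proof}

\section{Spin factors}\label{sec:spin}

\begin{proposition}\label{prop:spin}
Let $\J=\KK1\oplus V$ be the spin factor of a nondegenerate isotropic quadratic space $(V,q)$ over a field $\KK\supseteq\FF$. Every $x\in\ZZ(\J)$ is a word and has an ancestor with two orthogonal zero corners.
\end{proposition}

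\begin{proof}
Since $q$ represents every scalar, $\J$ has a nontrivial idempotent. This settles the case $x=0$. Let $x\ne0$, let $f$ be a zero corner of $x$, and put $e:=1-f$. Then
\[
\J=\KK e\oplus\KK f\oplus V_0,
\]
where $V_0=\J_{1/2}(f)$ is the orthogonal complement of $e-f$ in $V$. The element $ae+bf+z$, with $z\in V_0$, has trace $a+b$ and norm $ab-q(z)$. Any two nonscalar elements with the same trace and norm are conjugate under an automorphism of $\J$. This follows from Witt's theorem, applied in a finite-dimensional nondegenerate subspace of $V$.

Since $q(e-f)=1$, \eqref{eq:opposite} gives $j\in V_0$ with $q(j)=-1$. Put
\[
[a,r]:=ae+rj,\qquad a,r\in\KK.
\]
This element has trace $a$ and norm $r^2$, and it is nonscalar unless it is zero. Write $y\anc y'$ if $y$ has an ancestor conjugate to $y'$. This relation is transitive.

The predecessor $ae+(a'-a)f+2rj$ of $[a,r]$ shows that
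\begin{equation}\label{eq:spin-step}
[a,r]\anc[a',r']\qquad\text{if}\quad r\ne0,\quad (a',r')\ne(0,0),\quad r'^2=4r^2+a(a'-a).
\end{equation}
For $r\ne0$ we obtain in particular
\begin{align}
[a,r]&\anc[2\lambda,\lambda]\anc[2\lambda\tau^2,2\lambda\tau]
&&\text{if }\lambda=a\pm2r\ne0\text{ and }\tau\ne0,\label{eq:spin-ratio}\\
[0,r]&\anc[a,2r]&&\text{for every }a\in\KK.\label{eq:spin-free}
\end{align}

We first show that $x\anc[0,r]$ for some $r\ne0$. Write $x=ae+z$. If $a=0$, then $e$ is also a zero corner and $e+2z$ is a predecessor, so we may assume $a\ne0$. The predecessor $ae+bf+2z$ has norm $ab-4q(z)$. Since there are two nonzero squares, we can choose $b\ne a$ so that this norm is a nonzero square. Thus $x\anc[a+b,r_0]$ with $r_0\ne0$. By \eqref{eq:spin-ratio}, for every $\tau\ne0$ there is $s\ne0$ with $x\anc[\tau s,s]$.

If $|\KK|>5$, choose $t\ne0$ with $t^4\ne1$ and take $\tau:=4t/(1+t^2)$. Then
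\[
4-\tau^2=\left(\frac{2(1-t^2)}{1+t^2}\right)^2\ne0,
\]
and \eqref{eq:spin-step} gives $[\tau s,s]\anc[0,r]$ with $r\ne0$. If $\KK=\FF_5$, take $\tau:=1$. Then $[s,s]\anc[2s,0]$ by \eqref{eq:spin-step}. The element $[2s,0]$ has the predecessor $2s(e-f)$, which is conjugate to $[0,s]$.

Both $e$ and $f$ are zero corners of $[0,r]$, which proves the second assertion. Applying \eqref{eq:spin-free} and then \eqref{eq:spin-ratio}, we can now prescribe $\lambda\ne0$ as well as $\tau\ne0$. Hence $x\anc[a',r']$ whenever $a'r'\ne0$. One such element is a word. Indeed, for $t\notin\{0,1,-1\}$ the element $e':=(e+tj-t^2f)/(1-t^2)$ is idempotent, and
\[
e'\circ e=\left[\frac1{1-t^2},\frac{t}{2(1-t^2)}\right].
\]
Therefore $x$ is a word.
\end{proof}

\section{Simple associative algebras}\label{sec:rings}

The field $\FF_3$ is allowed in this section. We state the key lemma in a form that will also apply to algebras with involution.

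\begin{lemma}\label{lem:loops}
Let $e,p$ be orthogonal idempotents in an associative algebra $A$. Put $S:=eAe$ and $M:=eAp$, and fix $c\in pAe$. Let $\lambda:M\to S$ be linear, and let $X\subseteq M$ be closed under multiplication by scalars. Assume that $\lambda(m)m=mcm$ for $m\in X$, and that these elements generate the additive group $M$. Suppose that $\Omega\subseteq S\times M$ is mapped into itself by
\begin{equation}\label{eq:theta}
\Theta_m(a,b):=\Bigl(a+\lambda(m),\ \tfrac14\bigl(b-(a+\lambda(m))m\bigr)\Bigr)
\end{equation}
for every $m\in X$. Then $(a,b)\in\Omega$ implies $(a,b')\in\Omega$ for all $b'\in M$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of $d\in M$ for which there is an integer $k\ge0$ such that all the maps
\[
(a,b)\longmapsto\bigl(a,\,4^{-k}(b+t^2d)\bigr),\qquad t\in\FF,
\]
send $\Omega$ into itself. Applying the map with data $(d,k,t)$ and then the map with data $(d',k',2^{-k}t)$ gives the map with data $(d+d',k+k',t)$. Hence $Q$ is closed under addition.

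Let $m\in X$, let $\sigma_0,\ldots,\sigma_k$ be integers with $\sigma_0=\sigma_k=0$, and put $s_j:=2^{1-j}\sigma_j$. Starting from $(a,b)$, apply $\Theta_{(s_j-s_{j-1})m}$ for $j=1,\ldots,k$ in turn. After step $j$ the first coordinate is $a+s_j\lambda(m)$. The final pair is therefore $(a,b_k)$, where
\begin{align*}
4^kb_k&=b-\sum_{j=1}^k4^{j-1}(s_j-s_{j-1})(am+s_j\,mcm)\\
&=b+3\Bigl(\sum_{j=1}^k2^{j-1}\sigma_j\Bigr)am+\Bigl(\sum_{j=1}^k\sigma_j(2\sigma_{j-1}-\sigma_j)\Bigr)mcm.
\end{align*}
We use the two sequences
\[
(\sigma_1,\ldots,\sigma_k)=(2,1,-1,0)\qquad\text{and}\qquad(\sigma_1,\ldots,\sigma_k)=(2,3,2,0,-1,0).
\]
For both, the coefficient of $am$ vanishes. The coefficient of $mcm$ is $-4$ for the first and $6$ for the second. Since $m$ may be replaced by $tm$, we get $-4\,mcm\in Q$ and $6\,mcm\in Q$. Replacing $m$ by $m/2$ gives $-mcm\in Q$, and then $mcm=6\,mcm+5(-mcm)\in Q$. Hence $Q=M$.

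Now let $(a,b)\in\Omega$. Taking $d=-b$ and $t=1$ gives $(a,0)\in\Omega$. Taking next $d=b'$, and $t=2^k$ for the corresponding $k$, gives $(a,b')\in\Omega$.
\end{proof}

To check the generation hypothesis, we use the familiar identity
\begin{equation}\label{eq:triple}
uvw=u\circ(vw)-v\circ(wu)+w\circ(uv).
\end{equation}
It shows that, in any associative algebra, the additive group generated by the squares contains all products of three elements. We apply this to $M$ with the associative product $(u,v)\mapsto ucv$, and to its subalgebras.

\begin{proposition}\label{prop:rings}
Let $R$ be a unital associative algebra with a unique maximal two-sided ideal $\mm$. Let $x\in R$, and let $f$ be an idempotent with $fxf=0$. If none of $x$, $f$, $1-f$ belongs to $\mm$, then $x\in\PP(R^+)$.
\end{proposition}

\begin{proof}
Put $e:=1-f$, $S:=eRe$, $M:=eRf$ and $N:=fRe$. Every element outside $\mm$ generates $R$ as an ideal. Hence $MN=S$, and $yRz\not\subseteq\mm$ whenever $y,z\notin\mm$. In particular, we can fix $b_0\in M\setminus\mm$ and $c_0\in N\setminus\mm$.

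Write $(a,b,c)$ for $a+b+c$, where $a\in S$, $b\in M$ and $c\in N$. Then $x$ has this form. For $m\in M$,
\[
(1+m)(a+b+c)(1-m)=(a+mc)+(b-am-mcm)+c-cm.
\]
Take the Jordan product of this element with $e$, and then apply the automorphism $y\mapsto(e+2f)y(e+\frac12f)$. We find that
\begin{equation}\label{eq:theta-ring}
\Theta_m(a,b,c):=\Bigl(a+mc,\ \tfrac14\bigl(b-(a+mc)m\bigr),\ c\Bigr)
\end{equation}
is a word whenever $(a,b,c)$ is.

Let $c\notin\mm$. By \eqref{eq:triple}, the additive group generated by the elements $mcm$ contains
\[
McMcM=eRcRcRf=M.
\]
Apply Lemma~\ref{lem:loops} with $p=f$, $X=M$ and $\lambda(m)=mc$. It shows that whether $(a,b,c)$ is a word does not depend on $b$. The opposite algebra of $R$ has the same Jordan algebra, so for $b\notin\mm$ it does not depend on $c$.

Any pair $(b,c)$ not contained in $\mm$ can be joined to $(b_0,c_0)$ by two changes of these kinds. Thus, if $(a,b,c)$ is a word for one such pair, it is a word for all of them. In that case we call $a$ \emph{good}.

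The element $e$ is good, since $e+b_0$ is idempotent. If $a$ is good, then so is $a+mc$ for all $m\in M$ and $c\in N\setminus\mm$, by \eqref{eq:theta-ring}. Every element of $N\cap\mm$ is a sum of two elements of $N\setminus\mm$, so every element of $S=MN$ is a sum of such products $mc$. Hence every $a\in S$ is good.

It remains to treat $x=(a,b,c)$ with $b,c\in\mm$. Then $a\notin\mm$, so there is $m\in M$ with $am\notin\mm$. We have
\[
x=\Theta_m(a-mc,\,4b+am,\,c),
\]
and the argument of $\Theta_m$ is a word because $4b+am\notin\mm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
For (a), only sufficiency is in question. We may assume $x\ne0$, and then $f\ne1$. Proposition~\ref{prop:rings} applies with $\mm=0$.

For (b), note that the centre of $R$ is a field, so the only central words are $0$ and $1$. Suppose that $R$ is semipotent, and let $x$ be noncentral. Since $R$ is not a division ring, it has a nontrivial idempotent $e$. The spaces $eR(1-e)$ and $(1-e)Re$ generate $R$, and their elements are differences of idempotents. So $x$ fails to commute with some idempotent, and hence $(1-p)xp\ne0$ for some idempotent $p$.

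By Lemma~\ref{lem:semipotent}(a), there are a nonzero idempotent $g\in pRp$ and $r\in R(1-p)$ with $rxg=g$. Note that $rg=0$. The element $f:=g-gxgr$ satisfies
\[
gf=f,\qquad fg=g,\qquad fxg=0.
\]
Thus $f$ is a nonzero idempotent with $fxf=0$, and $x$ is a word by (a).

Conversely, suppose that all noncentral elements are words, and let $a\ne0$. If $a$ is central, it is invertible. Otherwise $1-a$ has a zero corner $f$, and $faf=f$. Hence $R$ is semipotent.
\end{proof}

\section{Hermitian matrices}\label{sec:hermitian}

In this section $(V,h)$ is an isotropic Hermitian space over a division algebra $D$, as in Section~\ref{subsec:structure}. A \emph{corner vector} of $x\in H(V)$ is an anisotropic $w$ with $h(w,xw)=0$; equivalently, $P_w$ is a zero corner of $x$. The image of a nonzero self-adjoint idempotent is nondegenerate and so contains an anisotropic vector. Hence $x\in\ZZ(H(V))$ if and only if $x$ has a corner vector. If $g$ is the orthogonal projection onto a nondegenerate subspace $W$, we call $gxg\in H(W)$ the \emph{compression} of $x$ to $W$.

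\begin{lemma}\label{lem:plane}
If $\dim V=2$, then every $x\in\ZZ(H(V))$ is a word and has an ancestor with two orthogonal corner vectors.
\end{lemma}

\begin{proof}
Let $w_2$ be a corner vector. By \eqref{eq:opposite} and rescaling, it extends to an orthogonal basis $w_1,w_2$ with $h(w_1,w_1)=1=-h(w_2,w_2)$. In this basis
\[
x=\begin{bmatrix}a&r\\-\bar r&0\end{bmatrix},\qquad \bar a=a.
\]
Suppose first that $r\in\FF a$. The subfield $\KK:=\FF(a)$ of $D$ is fixed pointwise by the involution. The self-adjoint matrices with entries in $\KK$ form an isotropic spin factor over $\KK$ that contains $x$ and $P_{w_2}$. Proposition~\ref{prop:spin} then gives both assertions. We reduce the general case to this one.

If $a=0$, then $w_1$ is also a corner vector, and we pass to a predecessor with $a=1$. So assume $a\ne0$, and put $s:=2a^{-1}r$. If $\bar ss=1$, replacing $w_2$ by $w_2s^{-1}$ preserves the Gram matrix and turns $r$ into $a/2$. If $\bar ss\ne1$, the predecessor
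\[
\begin{bmatrix}a&as\\-\bar sa&-\bar sas\end{bmatrix}
\]
annihilates the anisotropic vector $w_2-w_1s$. Using this as its corner vector, we are in the case $r=0$.
\end{proof}

\begin{lemma}\label{lem:two-corners}
If $\dim V\ge3$, then every $x\in\ZZ(H(V))$ has an ancestor with orthogonal corner vectors $w,w'$ such that $w^\perp$ is isotropic.
\end{lemma}

\begin{proof}
Let $v$ be a corner vector of some $y\in H(V)$, and let $k$ be anisotropic with $h(v,k)\ne0$. We claim that $y$ has a predecessor $y'$ with corner vector $k$ and with the same compression to $v^\perp$. Indeed, take $f=P_v$ in \eqref{eq:pred}. The free term is $vdv^*$ with $d=\bar d$. It contributes $h(k,v)\,d\,h(v,k)$ to $h(k,y'k)$, and this is an arbitrary symmetric element of $D$.

Now choose a hyperbolic plane $W$ containing a corner vector of $x$. By Lemmas~\ref{lem:plane} and~\ref{lem:lift}(a), we may assume that $x$ has orthogonal corner vectors $v,w'\in W$. Choose an anisotropic $w\in W^\perp$. Since $\FF$ has two nonzero squares, there is a nonzero $t\in\FF$ for which $k:=v+wt$ is anisotropic. Use the claim to move the corner vector from $v$ to $k$, and then from $k$ to $w$. As $w'$ is orthogonal to $v$ and $k$, it remains a corner vector. Finally, $w^\perp$ contains $W$.
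\end{proof}

The next lemma is the case to which all higher dimensions will be reduced.

\begin{lemma}\label{lem:ternary}
Suppose that $D=\KK$ is a field with trivial involution and that $\dim V=3$. Then every $x\in\ZZ(H(V))$ is a word.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two-corners}, followed by Lemmas~\ref{lem:plane} and~\ref{lem:lift}(a), we may assume the following. The operator $x$ has a corner vector $w$ with $h(w,w)=1$, the plane $W:=w^\perp$ is hyperbolic, and the compression $x_W$ has two orthogonal zero corners $e,f$. Write $H(W)=\KK e\oplus\KK f\oplus\KK j$ for the Peirce decomposition, so that $x_W\in\KK j$.

\emph{Step 1: a change of basis.} Let $\{e',f'\}\ne\{e,f\}$ be another pair of nonzero orthogonal idempotents of $H(W)$, with off-diagonal Peirce space $\KK j'$. We show that $x_W$ has an ancestor in $\KK j'$. For $y\in H(W)$, the element $(y\circ e)\circ f$ is a quarter of the component of $y$ in $\KK j$. If that component is nonzero, some multiple of $y$ is therefore an ancestor of $x_W$. This applies to $y=j'$, unless the traceless element $j'$ is a multiple of $e-f$. In that case it applies to $y=(j'\circ e)\circ e'$, which is a nonzero multiple of $e\circ e'$.

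Choose $u_0\in W$ with $h(u_0,u_0)=-1$. The plane $W$ has at least four anisotropic lines, so it has an orthogonal basis $w_1,w_2$ containing no multiple of $u_0$. By the preceding paragraph and Lemma~\ref{lem:lift}(a), we may assume that the matrix of $x$ in the basis $w_1,w_2,w$ has zero diagonal. All three coordinates of the isotropic vector $u:=u_0+w$ in this basis are nonzero.

\emph{Step 2: an isotropic eigenvector.} Apply \eqref{eq:pred} once for each basis vector. This shows that $4x+\Delta$ is an ancestor of $x$ for every diagonal matrix $\Delta$. Choose $\Delta$ so that $y:=4x+\Delta$ satisfies $yu=0$. It suffices to find $\rho\in\KK$ such that $y+\rho1$ is a word.

The image of $y$ lies in $u^\perp=\KK u+\KK k$, where $k$ is anisotropic. Hence
\[
y=\alpha\,kk^*+\beta(uk^*+ku^*)+\gamma\,uu^*,\qquad\alpha,\beta,\gamma\in\KK.
\]
After adding a multiple of $u$ to $k$, we have either $\alpha=\gamma=0$ or $\beta=0$. In the first case $y$ is a word, because
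\[
(1-P_{k+tu})\circ P_k=-\frac{t}{2h(k,k)}(uk^*+ku^*),\qquad t\in\KK.
\]
In the second case $y=\gamma\,uu^*+\mu P_k$ for some $\mu\in\KK$. If $\gamma=0$, apply Lemmas~\ref{lem:plane} and~\ref{lem:lift}(b) to a hyperbolic plane containing $k$.

If $\gamma\ne0$, choose $\rho\ne0$ with $\mu+\rho\in\{0,1\}$, and extend $u$ to a hyperbolic pair $u,v$ in $k^\perp$. The restriction of $y+\rho1$ to $k^\perp$ has the corner vector $v-\frac{\gamma}{2\rho}u$, so it is a word by Lemma~\ref{lem:plane}. By Lemma~\ref{lem:lift}(b), $y+\rho1$ is a word.
\end{proof}

\begin{proposition}\label{prop:hermitian}
For every isotropic Hermitian space $V$ over a division algebra, all elements of $\ZZ(H(V))$ are words.
\end{proposition}

\begin{proof}
We use induction on $\dim V$, starting with Lemma~\ref{lem:plane}. Let $\dim V\ge3$ and $x\in\ZZ(H(V))$. We may assume that $x$ has corner vectors $w,w'$ as in Lemma~\ref{lem:two-corners}, with $h(w,w)=1$. By induction, the compression of $x$ to $w^\perp$ is a word, so the identity of $w^\perp$ is one of its ancestors. By Lemma~\ref{lem:lift}(a), we may therefore assume
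\[
x=1-P_w+bw^*+wb^*,\qquad b\in w^\perp.
\]
If $b=0$, this is an idempotent. Otherwise choose an isotropic $v\in w^\perp$ with $h(v,b)=1$. Put $d:=\frac12h(b,b)$ and $u:=b-vd$. Then $u,v$ is a hyperbolic pair in $w^\perp$, and
\[
xu=u+wd,\qquad xv=v+w,\qquad xw=u+vd.
\]
Moreover, $x$ is the identity on the orthogonal complement of $W:=uD+vD+wD$. In the basis $u,v,w$, both the Gram matrix and the matrix of $x|_W$ have entries in the field $\FF(d)$, on which the involution is trivial. By Lemma~\ref{lem:ternary} over this field, $x|_W$ is a word in $H(W)$. Lemma~\ref{lem:lift}(b) completes the proof.
\end{proof}

\section{The remaining simple algebras}\label{sec:remaining}

We turn to algebras with involution that are not Artinian, and then to Albert algebras. Let $A$ be a simple unital associative algebra with involution, and put $\J:=H(A,*)$. The second half of the next proof is a special case of Martindale's lemma on generalized identities.

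\begin{lemma}\label{lem:transfer}
If $\J$ is semipotent, then so is $A$.
\end{lemma}

\begin{proof}
Let $0\ne a\in A$. If $a\J a^*$ contains some $x\ne0$, choose $y\ne0$ with $yxy=y$. Then $xy$ is a nonzero idempotent in $aA$.

Otherwise $ara^*=-ar^*a^*$ for all $r\in A$. Using this twice, we obtain
\[
ar(a^*s^*a^*)=-as(ar^*a^*)=(asa)ra^*,\qquad r,s\in A.
\]
Fix $s$ with $asa\ne0$. If $\sum u_iav_i=0$, the last identity gives $\bigl(\sum u_i(asa)v_i\bigr)Aa^*=0$, and hence $\sum u_i(asa)v_i=0$. Thus $a\mapsto asa$ extends to a bimodule endomorphism of $A=AaA$. It follows that $asa=\zeta a$ for a nonzero central element $\zeta$, and $\zeta^{-1}as$ is a nonzero idempotent in $aA$.
\end{proof}

Call a nonzero idempotent $p\in A$ \emph{isotropic} if $pp^*=p^*p=0$. This property passes to $p^*$, to unitary conjugates of $p$, and to the nonzero idempotents of $pAp$. Let $p$ be isotropic, put $e:=1-p-p^*$, and let $m\in eAp$. The skew element $k:=m-m^*$ satisfies $k^2=-m^*m$ and $k^3=0$. Hence the \emph{Eichler transformation} $\gamma_m:=1+k+\frac12k^2$ is unitary, with $\gamma_m^*=\gamma_{-m}$, and
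\begin{equation}\label{eq:eichler}
\gamma_mp=p+m-\tfrac12m^*m,\qquad \gamma_me=e-m^*,\qquad\gamma_mp^*=p^*.
\end{equation}

\begin{lemma}\label{lem:hyperbolic-corner}
Suppose that $A$ is semipotent and not Artinian, and that $\J$ contains a nonzero nilpotent element. Then every $x\in\ZZ(\J)$ has a predecessor with a zero corner $q+q^*$, where $q$ is an isotropic idempotent.
\end{lemma}

\begin{proof}
Choose $0\ne z\in\J$ with $z^2=0$, and a nonzero idempotent $\varepsilon\in zA$. Then $\varepsilon^*\varepsilon=0$, and $\varepsilon-\frac12\varepsilon\varepsilon^*$ is an isotropic idempotent. So isotropic idempotents exist.

\emph{Claim.} If $p$ is isotropic, $0\ne\alpha\in A$ and $\alpha p^*=0$, then there is an isotropic idempotent $q$ with $q\in A\alpha q$ and $q^*\in p^*A$.

Indeed, \eqref{eq:eichler} gives $\alpha\gamma_mp=\alpha p+\alpha m$ for $m\in eAp$. This is nonzero for some $m$, because $\alpha p$ and $\alpha e$ are not both zero. The isotropic idempotent $p':=\gamma_mp\gamma_m^*$ then satisfies $\alpha p'\ne0$ and $p'^*\in p^*A$. Lemma~\ref{lem:semipotent}(a), applied to $p'$ and $\alpha$, proves the claim.

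Let $f$ be a zero corner of $x$. There is an isotropic idempotent $q_0$ with $q_0=rfq_0$ for some $r\in A$. To see this, take any isotropic $p_0$. If $fp_0^*\ne0$, use Lemma~\ref{lem:semipotent}(a); otherwise use the claim with $\alpha=f$. By Lemma~\ref{lem:semipotent}(b), we can write $q_0=p^*+p_1$ with nonzero orthogonal idempotents $p^*$ and $p_1$. Put
\[
\beta:=p^*rf,\qquad \alpha:=f-f\beta.
\]
Both elements lie in $Af$. We have $\beta p^*=p^*$ and $\beta p_1=0$. Hence $\alpha p^*=0$ and $\alpha p_1=fp_1$, which is nonzero because $rfp_1=p_1$.

Let $q$ be given by the claim for these $p$ and $\alpha$, and choose $\alpha'\in A\alpha$ with $\alpha'q=q$. Since $q^*\in p^*A$, we have $\alpha'q^*=0$ and $\beta q^*=q^*$. Therefore $\delta:=\beta+(1-\beta)\alpha'\in Af$ satisfies $\delta g=g$, where $g:=q+q^*$.

For each $y\in g\J g$, the element $\delta^*y\delta$ lies in $f\J f$, and $g(\delta^*y\delta)g=y$. So the free term in \eqref{eq:pred} can be chosen to make $g$ a zero corner of the predecessor.
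\end{proof}

\begin{proposition}\label{prop:involution}
Under the hypotheses of Lemma~\ref{lem:hyperbolic-corner}, every $x\in\ZZ(\J)$ is a word.
\end{proposition}

\begin{proof}
Pass to the predecessor given by Lemma~\ref{lem:hyperbolic-corner}, and split the isotropic idempotent found there into three nonzero orthogonal idempotents. Call two of them $p$ and $q$. Then $p+p^*$ is a zero corner of $x$. Put
\[
e:=1-p-p^*,\quad S:=eAe,\quad T:=pAp,\quad M:=eAp,\quad N:=pAe.
\]
The idempotent $q\in S$ is isotropic, and $e_0:=e-q-q^*$ is nonzero. Since $A$ is simple, $T$ is simple and $M$ is a simple $(S,T)$-bimodule. The set
\[
X:=\{m\in M:m^*m=0\}
\]
is closed under right multiplication by $T$, and it contains $qAp\ne0$.

\emph{Step 1: the moves.} Write $(a,b,c)$ for $a+b+b^*+c+c^*$, where $a\in H(S,*)$, $b\in M$ and $c\in N$. Then $x$ has this form. Let $m\in X$. By \eqref{eq:eichler}, the automorphism $y\mapsto\gamma_my\gamma_m^*$ changes these three components to
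\[
a':=a+mc+c^*m^*,\qquad b-am-mcm=b-a'm,\qquad c.
\]
Take the Jordan product with $e$, and then conjugate by the unitary $e+2p+\frac12p^*$. It follows that
\begin{equation}\label{eq:theta-inv}
\Theta_m(a,b,c):=\bigl(a',\tfrac14(b-a'm),c\bigr)
\end{equation}
is a word whenever $(a,b,c)$ is. This is the map \eqref{eq:theta} for $\lambda(m):=mc+c^*m^*$, and $\lambda(m)m=mcm$ for $m\in X$.

\emph{Step 2: generators of $S$.} Let $E$ be the set of elements $u-u^*$ with $u\in e_0Aq$ or $u\in e_0Aq^*$. We show that $E$ generates $S$ as a ring. For $u,v\in e_0Aq$ we have $(u-u^*)(v-v^*)=-u^*v$. So the subring generated by $E$ contains $q^*Ae_0Aq=q^*Aq$, and likewise $qAq^*$. It therefore contains $qAq$ and $q^*Aq^*$. Multiplying elements of $E$ by $q$ and $q^*$ gives $e_0Aq$, $e_0Aq^*$ and their adjoints. Finally, $e_0AqAe_0=e_0Ae_0$.

\emph{Step 3: the generation hypothesis.} For $k\in E$ and $t\in\FF$, the element $e+tk+\frac12t^2k^2$ is unitary in $S$. Hence, for $m\in X$,
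\[
m(t):=m+t\,km+\tfrac12t^2k^2m\in X.
\]
It follows that the span of $X$ is invariant under $E$. By Step~2 it is a nonzero sub-bimodule, so $X$ spans $M$.

Fix $0\ne c\in N$, and let $M_c$ be the sum of the spaces $mT$ with $m\in X$ and $cm\ne0$. It is nonzero, because $X$ spans $M$ and $cM\ne0$. For such an $m$, the polynomial $c\,m(t)$ has degree at most two and nonzero constant term, so it vanishes for at most two values of $t$. Since $|\FF|\ge5$, we have $m(t)\in M_c$ for three distinct values of $t$. Interpolation gives $km\in M_c$. Thus $M_c$ is also a sub-bimodule, and $M_c=M$.

If $m\in X$ and $cm\ne0$, then $mT\subseteq X$ is a subalgebra of $M$ for the product $(u,v)\mapsto ucv$. By \eqref{eq:triple}, the additive group generated by $\{ucu:u\in X\}$ contains
\[
mT(cm)T(cm)T=mT.
\]
This group therefore contains $M_c=M$.

\emph{Step 4: conclusion.} By Lemma~\ref{lem:loops}, for $c\ne0$ it does not depend on $b$ whether $(a,b,c)$ is a word. Interchanging $p$ and $p^*$, we see that for $b\ne0$ it does not depend on $c$. As in Proposition~\ref{prop:rings}, call $a$ good if $(a,b,c)$ is a word for one, and hence for every, pair $(b,c)\ne(0,0)$.

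The element $e$ is good, since $\Theta_m(e,0,0)=(e,-m/4,0)$. If $a$ is good, then so is $a+mc+c^*m^*$ for $m\in X$ and $c\in N$, by \eqref{eq:theta-inv}. As $X$ spans $M$ and $MN=S$, every element of $H(S,*)$ is good. Finally, if $a\ne0$, choose $m\in X$ with $am\ne0$. Then $(a,0,0)=\Theta_m(a,am,0)$ is a word as well.
\end{proof}

For Albert algebras we use the following standard facts; see \cite[Chapters~III and~IX]{Jacobson} and \cite[Chapter~5]{SV}. Let $\mathcal A$ be a nonsplit Albert algebra over $\KK$ with a nontrivial idempotent. A \emph{frame} is a triple of nonzero orthogonal idempotents $e_1,e_2,e_3$ with sum $1$. Every nonzero idempotent is a sum of members of some frame. The diagonal Peirce spaces of a frame are $\KK e_i$. For $z$ in an off-diagonal Peirce space $\mathcal A_{ij}$ we have $z^2=q(z)(e_i+e_j)$, where $q$ is an anisotropic quadratic form.

Given $z\in\mathcal A_{ik}$ and $z'\in\mathcal A_{jk}$, with $i,j,k$ distinct, the coordinatization theorem provides an isomorphism of $\mathcal A$ onto
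\[
H_3(\mathbb O,\Gamma):=\{Y\in M_3(\mathbb O):\bar Y^t\Gamma=\Gamma Y\}
\]
that sends the frame to the diagonal matrix units and sends $z,z'$ into $M_3(\KK)$. Here $\mathbb O$ is an octonion division algebra and $\Gamma\in M_3(\KK)$ is diagonal and invertible.

\begin{proposition}\label{prop:albert}
Let $\mathcal A$ be an Albert algebra over a field $\KK\supseteq\FF$ that contains a nonzero nilpotent element. Then every $x\in\ZZ(\mathcal A)$ is a word.
\end{proposition}

\begin{proof}
We may assume $x\ne0$, so that $x\notin\KK1$. By Theorem~\ref{thm:split}, we may also assume that $\mathcal A$ is not split. Choose a frame such that $e_1$ is a zero corner of $x$. Let
\[
n=\alpha_1e_1+\alpha_2e_2+\alpha_3e_3+n_{12}+n_{13}+n_{23}\ne0
\]
satisfy $n^2=0$. The Peirce components of this equation are
\[
\alpha_i^2+q(n_{ij})+q(n_{ik})=0,\qquad(\alpha_i+\alpha_j)n_{ij}+2n_{ik}\circ n_{jk}=0.
\]
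If all the sums $\alpha_i+\alpha_j$ with $i\ne j$ vanished, then so would all $\alpha_i$ and all $q(n_{ij})$, and $n$ would be zero. So $n_{ij}\in\KK(n_{ik}\circ n_{jk})$ for some choice of indices. Coordinatize so that $n_{ik}$ and $n_{jk}$ have entries in $\KK$. Then $n$ has entries in $\KK$, and therefore the form $\Gamma$ on $\KK^3$ is isotropic.

Write $e_1=P_{w_1}$ with $w_1\in\KK^3$. By \eqref{eq:opposite}, we can extend $w_1$ to an orthogonal basis $w_1,w_2,w_3$ such that $u:=w_1+w_2$ is isotropic. Pass to the frame $P_{w_1},P_{w_2},P_{w_3}$. The only off-diagonal component of the nilpotent element $uu^*$ now lies in $\mathcal A_{12}$. Coordinatize again, so that this component and the component of $x$ in $\mathcal A_{13}$ have entries in $\KK$.

The $(1,2)$ and $(2,3)$ entries of $x$ generate a unital subalgebra $D$ of $\mathbb O$. By Artin's theorem $D$ is associative. It is a division algebra and is closed under conjugation. The subalgebra of $\mathcal A$ consisting of the matrices with entries in $D$ has the form $H(V)$ and contains $x$, $e_1$ and $uu^*$. In particular, $V$ is isotropic, and Proposition~\ref{prop:hermitian} applies.
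\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that every $x\in\ZZ(\J)$ is a word, and we go through the cases of Theorem~\ref{thm:zelmanov}. By hypothesis, $\J$ contains some $z\ne0$ with $z^2=0$. In a spin factor, $z$ is an isotropic vector, so Proposition~\ref{prop:spin} applies. The algebras $A^+$ are covered by Theorem~\ref{thm:rings}(a), and the Albert algebras by Proposition~\ref{prop:albert}.

Let $\J=H(A,*)$. If $A$ is not Artinian, use Lemma~\ref{lem:transfer} and Proposition~\ref{prop:involution}. If $\J=H_{2n}(\KK,\mathrm{sp})$, use Theorem~\ref{thm:split}. If $\J=H(V)$, the image of $z$ consists of isotropic vectors, and Proposition~\ref{prop:hermitian} applies.
\end{proof}

\begin{remark}
The theorem fails over $\FF_3$. The spin factor of the form $\xi_1^2-\xi_2^2$ over $\FF_3$ has only four idempotents, $0$, $1$, $e$ and $1-e$, and these are its only words. Yet $-e$ has a zero corner.
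\end{remark}

\section{Operator algebras}\label{sec:operators}

We use the following facts about factors \cite[\S6.8]{KR}. Finite factors and $\sigma$-finite factors of type $\mathrm{III}$ are simple. In the setting of Theorem~\ref{thm:factors}, $\mathcal K$ is the unique maximal ideal of $\M$, and the projections in $\mathcal K$ are the finite ones. Recall also that an idempotent $f$ in a unital $C^*$-algebra $A$ is similar to its range projection, which lies in $fA$. In particular, every idempotent of $\mathcal K$ lies in $\mathcal F$.

\begin{proof}[Proof of Corollary~\ref{cor:SP}]
The case $A=\CC$ is trivial. Otherwise $A$ is a simple ring that is not a division ring. By Theorem~\ref{thm:rings}(b), it suffices to show that (SP) is equivalent to semipotence.

Let $a\ne0$. For small $\varepsilon>0$, the hereditary $C^*$-subalgebra generated by $(aa^*-\varepsilon)_+$ is nonzero and contained in $aA$. So (SP) implies semipotence. Conversely, let $a$ be a nonzero positive element of a hereditary $C^*$-subalgebra $B$. If $aA$ contains a nonzero idempotent, then it contains a nonzero projection $p$, and $p=pp^*\in aAa\subseteq B$. The last assertion follows because every von Neumann algebra is semipotent, by the spectral theorem.
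\end{proof}

\begin{lemma}\label{lem:large-corner}
Let $\M$ be as in Theorem~\ref{thm:factors}. If $x\in\mathcal K$ or $x\in\M\setminus(\CC1+\mathcal K)$, then $x$ has a zero corner outside $\mathcal K$.
\end{lemma}

\begin{proof}
Let $\tau$ be a faithful normal semifinite trace. Call a projection $r$ \emph{cofinite} if $1-r$ is finite. The meet of an infinite projection and a cofinite one is infinite. We first find a constant $C$ such that every cofinite $r$ dominates a nonzero finite projection $g$ with the following property:
\begin{itemize}
\item[$(\ast)$] $g\M g$ contains a zero corner of $x$ of norm at most $C$ whose range projection has trace at least $\tau(g)/2$.
\end{itemize}

Let $p\le r$ be a nonzero finite projection, and let $E$ be an infinite projection. We can choose a projection $p'\le E\wedge r$ that is equivalent to $p$ and orthogonal to the ranges of $p$, $xp$ and $x^*p$. Put $g:=p+p'$ and identify $g\M g$ with $M_2(p\M p)$. Then $gxg=\diag(a,b)$. If $a-b$ is invertible and $s:=a(a-b)^{-1}$, then $(1-s)a+sb=0$. Hence
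\[
\begin{bmatrix}1-s&s\\1-s&s\end{bmatrix}
\]
is a zero corner of $x$ whose range projection is equivalent to $p$. It remains to choose $p$ and $E$ so that $s$ exists and is bounded independently of $r$.

Suppose that $x\notin\CC1+\mathcal K$. After multiplying $x$ by $i$ if necessary, $\re x$ is nonscalar modulo $\mathcal K$. There are then real numbers $\alpha>\beta$ such that the spectral projections $E_+$ and $E_-$ of $\re x$ for $[\alpha,\infty)$ and $(-\infty,\beta]$ are both infinite. Take $p\le E_+\wedge r$ and $E:=E_-$. Then $\re(a-b)\ge\alpha-\beta$, so $\|s\|\le\|x\|/(\alpha-\beta)$.

Suppose that $x\in\mathcal K$. If $rxr=0$, any nonzero finite $g\le r$ is itself a zero corner. Otherwise, the spectral theorem gives $\omega\in\{\pm1,\pm i\}$, $\varepsilon>0$ and a nonzero finite $p\le r$ with $\re(\omega\,pxp)\ge\varepsilon p$. Thus $\|a^{-1}\|\le1/\varepsilon$. Let $E$ be the spectral projection of $|x|$ for $[0,\varepsilon/2]$, which is cofinite. Then $\|b\|\le\varepsilon/2$, and $s=(1-ba^{-1})^{-1}$ has norm at most $2$.

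Now take a maximal family of mutually orthogonal nonzero finite projections $g_i$ that satisfy $(\ast)$ and $g_ixg_j=0$ for $i\ne j$. Let $f_i$ be the corresponding zero corners, and put $g:=\sum g_i$. If $g$ were finite, the projection onto the orthogonal complement of the ranges of $g$, $xg$ and $x^*g$ would be cofinite, and we could enlarge the family. Hence $\tau(g)=\infty$. The strong sum $f:=\sum f_i$ is a bounded idempotent with $fxf=0$, and its range projection has infinite trace. So $f\notin\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
The image of a word in $\M/\mathcal K$ is a word, so if it is scalar, it equals $0$ or $1$. Suppose that $x=y\circ(1-f)\in1+\mathcal K$, with $f$ idempotent. Then $f=f(1-x)f\in\mathcal K$, so $f\in\mathcal F$ and $y-x=y\circ f\in\mathcal F$. By induction on the number of factors, starting from $1$, every word in $1+\mathcal K$ lies in $1+\mathcal F$. This proves one inclusion.

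Let $1\ne x\in1+\mathcal F$. Choose a finite projection $p$ so large that $x-1$ lies in $p\M p$ and is not invertible there. Then $pxp$ is a nonscalar element of the finite factor $p\M p$. By Corollary~\ref{cor:SP} and Lemma~\ref{lem:lift}(b), $x=pxp+(1-p)$ is a word.

In the other cases, let $f\notin\mathcal K$ be the zero corner given by Lemma~\ref{lem:large-corner}. Since $f$ is similar to an infinite projection, $f=f_1+f_2$ for orthogonal idempotents $f_1,f_2\notin\mathcal K$. By \eqref{eq:pred}, $x$ has a predecessor $y$ with $fyf=f_1$. Then $f_2yf_2=0$, and none of $y$, $f_2$, $1-f_2$ lies in $\mathcal K$. By Proposition~\ref{prop:rings}, $y$ is a word, and hence so is $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projections}]
Put
\[
\varphi(\mu):=\frac{(1+\mu)^2}{8(1-\mu)}=\mu+\frac{(1-3\mu)^2}{8(1-\mu)},
\qquad\mu_1:=0,\qquad\mu_{m+1}:=\varphi(\mu_m).
\]
The function $\varphi$ is strictly increasing on $[0,\frac13]$, and its only fixed point there is $\frac13$. So $\mu_m$ increases strictly to $\frac13$.

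Suppose that $-\mu\le y\le1$, where $0\le\mu<\frac13$. Then $\|y-\frac{1-\mu}2\|\le\frac{1+\mu}2$. Let $e$ be a projection, let $\xi$ be a unit vector, and put $t:=\|e\xi\|$. We have
\[
\langle(y\circ e)\xi,\xi\rangle=\re\langle y\xi,e\xi\rangle
\ge\frac{1-\mu}2\,t^2-\frac{1+\mu}2\,t\ge-\varphi(\mu).
\]
Also $\|y\circ e\|\le1$. By induction, a word with $m$ factors has its spectrum in $[-\mu_m,1]$. This proves necessity.

For the converse we first consider real $2\times2$ matrices. Fix $0\le\mu<\frac13$. Given $a\in[-\mu,1]$, choose $\theta\in[0,\pi/2]$ with $a=\cos^2\theta-\mu\sin^2\theta$, and let $E_a$ be the projection onto the line through $(\cos\theta,\sin\theta)$. The matrix $\diag(1,-\mu)\circ E_a$ has trace $a$ and determinant $-\frac14(1-a)(a+\mu)$. So $\lambda$ is one of its eigenvalues if and only if
\[
\psi(a):=a^2-(4\lambda+1-\mu)a+4\lambda^2-\mu=0.
\]
This polynomial in $a$ has discriminant $8(1-\mu)(\lambda+\varphi(\mu))$, and
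\[
\psi(1)=4\lambda(\lambda-1),\qquad\psi(-\mu)=4\lambda(\lambda+\mu).
\]
For $0\le\lambda\le1$, its smaller root therefore lies in $[-\mu,1]$. For $-\varphi(\mu)\le\lambda<0$, its vertex lies in $[-\mu,1]$, because $4\varphi(\mu)\le1+\mu$. As $\psi(1)>0$, its larger root then lies in $[-\mu,1]$. Consequently, on $[-\varphi(\mu),1]$ there are a projection-valued Borel function $E$, an orthogonal-matrix-valued Borel function $W$ and a bounded real Borel function $\eta$ such that
\begin{equation}\label{eq:borel}
W(\lambda)^t\bigl(\diag(1,-\mu)\circ E(\lambda)\bigr)W(\lambda)=\diag(\lambda,\eta(\lambda)).
\end{equation}

Assume that $(-\mu_m1)\oplus0$ is a word on $\HH\oplus\HH^{m-1}$, as it is for $m=1$. By Lemma~\ref{lem:lift}(b), $1\oplus(-\mu_m1)\oplus0$ is a word on $\HH^{m+1}$. Let $-\mu_{m+1}\le x\le1$, and apply the Borel functional calculus of $x$ to \eqref{eq:borel} with $\mu=\mu_m$. Take the Jordan product of the last word with the projection $E(x)\oplus0$, and conjugate by the unitary $W(x)\oplus1$. This gives the word $x\oplus\eta(x)\oplus0$. Its Jordan product with the projection onto the first summand is $x\oplus0$.

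Taking $x=-\mu_{m+1}1$ continues the induction. Every compact subset of $(-\frac13,1]$ lies in some $[-\mu_{m+1},1]$, so sufficiency follows. Finally, if $\HH$ is separable and $\ker x$ is infinite-dimensional, then $x\oplus0\oplus\cdots\oplus0$ is unitarily equivalent to $x$.
\end{proof}

\begin{remark}
A finite-dimensional simple real Jordan algebra without nonzero nilpotents is a division algebra or is Euclidean, and \eqref{eq:main} is trivial for division algebras. Thus \eqref{eq:main} holds for every non-Euclidean finite-dimensional simple real Jordan algebra. For real symmetric and complex Hermitian matrices, Theorem~\ref{thm:projections} describes the words up to a zero summand. We do not determine them in a fixed size, and we do not classify words in algebras without nilpotents over other fields.
\end{remark}

\end{document}
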